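\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The Existence of $3$-Edge-Balanced Graphs]{A Probabilistic Approach to
the Existence of $3$-Edge-Balanced Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph on $n$ vertices is $3$-edge-balanced if its copies in $K_n$ are the
blocks of a $3$-design on the edges of $K_n$. Chee recently found eleven such
graphs by computer. He asked whether there are infinitely many, and conjectured
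that the only obstructions are arithmetic. We determine the possible parameters
for all sufficiently large $n$: two divisibility conditions are necessary and
sufficient, whatever the number of edges. We then use a Pell equation to show
that these conditions have infinitely many solutions. Hence there are
infinitely many $3$-edge-balanced graphs. In the dense case we also find the
logarithm of their number asymptotically.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $3$-designs whose blocks are all the copies of a single
graph. Such a graph must contain each graph with three edges exactly as often as
a random graph with the same numbers of vertices and edges does on average. We
show that, for large graphs, these averages can be attained simultaneously
whenever they are integers.

Let $n\ge6$, put $N:=\binom n2$, and let $G$ be a graph on $\{1,\dots,n\}$ with
$k$ edges, where $3\le k\le N-3$. We regard the edges of $K_n$ as points, and the
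images of $G$ under the symmetric group $S_n$ as blocks. The graph $G$ is
\emph{$t$-edge-balanced} if all sets of $t$ points lie in equally many blocks.
The blocks then form a simple $t$-$(N,k,\lambda)$ design, which is
block-transitive in the sense of Cameron and Praeger \cite{CP}.

The construction goes back to Alltop \cite{Alltop}. Several infinite families
are known for $t=2$; see Caliskan and Chee \cite{CC}. For larger $t$, the state
of knowledge is the following theorem of Chee \cite{Chee}.

\begin{theorema}\label{Thm:Chee}
There are at least eleven $3$-edge-balanced graphs. For $t\ge4$ there is no
nontrivial $t$-edge-balanced graph.
\end{theorema}

Thus $t=3$ is the one remaining case. The eleven examples come from a computer
search, and Chee asks whether there are infinitely many
\cite[Section~6]{Chee}. He also conjectures that two necessary arithmetic
conditions on $(n,k)$ are sufficient. We state the conjecture with the conditions
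in the form derived in Section~\ref{Sec:Anatomy}. Put
\begin{equation}\label{Eq:Targets}
 P^*:=\frac{2k(k-1)}{n+1}\,,\qquad
 T^*:=\frac{4k(k-1)(k-2)}{3(n+1)(n^2-n-4)}\,,
\end{equation}
and call $(n,k)$ \emph{admissible} if $3\le k\le N-3$ and both $P^*$ and $T^*$ are
integers.

\begin{conjecture}\label{Conj}
For each admissible pair $(n,k)$, some graph with $n$ vertices and $k$ edges is
$3$-edge-balanced.
\end{conjecture}

We prove that the conjecture has at most finitely many exceptions.

\begin{maintheorem}\label{Thm:Exist}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and
$3\le k\le N-3$, a $3$-edge-balanced graph with $n$ vertices and $k$ edges exists
if and only if $(n,k)$ is admissible.
\end{maintheorem}

We do not compute $n_0$, and Conjecture~\ref{Conj} remains open for $n<n_0$.

Theorem~\ref{Thm:Exist} does not by itself produce any graph. Admissibility is a
congruence on $k$ to a modulus of order $n^3$, while $k<n^2/2$, so one expects
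most $n$ to have no admissible $k$. A separate argument is needed to answer
Chee's question.

\begin{maintheorem}\label{Thm:Infinite}
There are infinitely many pairs of positive integers $(n,y)$ with
\begin{equation}\label{Eq:Conic}
\begin{gathered}
 y^2=139n^2-220n-295\,,\\
 n\equiv236\pmod{6912}\,,\qquad y\equiv2773\pmod{48}\,.
\end{gathered}
\end{equation}
For all but finitely many of them, there is a $3$-edge-balanced graph with $n$
vertices and
\begin{equation}\label{Eq:k}
 k=\tfrac1{48}\bigl(12n(n-1)-(n+4)y\bigr)
\end{equation}
edges. In particular, there are infinitely many $3$-edge-balanced graphs.
\end{maintheorem}

In this family $k/N\to(12-\sqrt{139})/24>0$, so the next theorem applies to it.
We write $H(p):=-p\log_2p-(1-p)\log_2(1-p)$.

\begin{maintheorem}\label{Thm:Abundance}
Along any sequence of admissible pairs with $n\to\infty$ and $k/N\to p\in(0,1)$,
the number of isomorphism classes of $3$-edge-balanced graphs with $n$ vertices
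and $k$ edges is $2^{(H(p)+o(1))N}$.
\end{maintheorem}

The closest earlier work in method concerns \emph{proportional graphs}, whose
three-vertex subgraph counts equal their means in the binomial random graph of a
fixed density. These were constructed by Janson and Kratochv\'{\i}l \cite{JK} and
by Janson and Spencer \cite{JS}, and the plan of correcting a random graph by
local changes is that of \cite{JS}. Sah and Sawhney \cite{SS} later proved local
limit theorems for subgraph counts, also at constant density. The present problem
differs in two respects. The average degree may lie anywhere between a constant
and a multiple of $n$, and the existence of suitable parameters is itself a
Diophantine question.

Section~\ref{Sec:Anatomy} reduces balance to four equations. Two of them involve
only the degrees, and are solved in Section~\ref{Sec:Degrees}. The other two are
solved in Section~\ref{Sec:Dense} for dense graphs and in
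Section~\ref{Sec:Sparse} for sparse graphs. Theorems~\ref{Thm:Exist}
and~\ref{Thm:Abundance} are deduced in Section~\ref{Sec:Consequences}, and
Theorem~\ref{Thm:Infinite} in Section~\ref{Sec:Pell}.

\section{Anatomy of the Balance Condition}\label{Sec:Anatomy}

For a graph $G$ with edge set $E$ and degrees $d_v$, let $T(G)$ be the number of
triangles, and define
\begin{gather*}
 P(G):=\sum_v\binom{d_v}2\,,\qquad S(G):=\sum_v\binom{d_v}3\,,\\
 Q(G):=\sum_{uv\in E}(d_u-1)(d_v-1)\,.
\end{gather*}
Alongside \eqref{Eq:Targets} we put $S^*:=(n-3)T^*$ and $Q^*:=3(n-2)T^*$. All four
starred numbers are integers when $(n,k)$ is admissible.

\begin{proposition}\label{Prop:Criterion}
The graph $G$ is $3$-edge-balanced if and only if
\[
 (P,S,Q,T)(G)=(P^*,S^*,Q^*,T^*)\,.
\]
In particular, admissibility is necessary.
\end{proposition}

\begin{proof}
The orbits of $S_n$ on triples of edges are the triangles, the stars, the paths,
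the two-edge paths together with a disjoint edge, and the matchings. Let
$c_1(G),\dots,c_5(G)$ count the triples of these kinds in $G$. By double counting,
a given triple of the $i$-th kind lies in a proportion $c_i(G)/c_i(K_n)$ of the
blocks. These five proportions agree if and only if each equals
$\binom k3/\binom N3$. Equivalently, $c_i(G)=\E\,c_i(\Gamma)$ for all $i$, where
$\Gamma$ is a uniformly random graph with $n$ vertices and $k$ edges.

We have $c_1=T$, $c_2=S$, $c_3=Q-3T$ and $\sum_ic_i=\binom k3$. Counting two-edge
paths together with a third edge gives
\[
 (k-2)P=3c_1+3c_2+2c_3+c_4\,.
\]
For fixed $k$, the vectors $(c_i)$ and $(P,S,Q,T)$ are therefore affine functions
of each other. It remains to compute the mean of the second vector. Since
$N-1=(n+1)(n-2)/2$,
\[
 \E\,P(\Gamma)=N(n-2)\frac{k(k-1)}{N(N-1)}=P^*,\qquad
 \E\,T(\Gamma)=\frac{P^*}{3}\cdot\frac{k-2}{N-2}=T^*.
\]
Finally $c_2(K_n)=(n-3)\binom n3$ and $c_3(K_n)=3(n-3)\binom n3$, so $S$ and $Q$
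have means $S^*$ and $Q^*$.
\end{proof}

Throughout, $\mu:=2k/n$ is the average degree and $\delta_v:=d_v-\mu$.

\begin{lemma}\label{Lem:Facts}\hspace{0pt}
\begin{enumerate}[\upshape(i)]
\item If $(n,k)$ is admissible, so is $(n,N-k)$. The complement of a
$3$-edge-balanced graph is $3$-edge-balanced.
\item For admissible pairs with $n$ large, we have $\mu\ge1$ and
\[
 T^*=(1+o(1))\mu^3/6\,,\qquad Q^*=(P^*)^2/k+O(\mu^2)\,.
\]
\item Every graph with $k\ge 1$ edges satisfies
\begin{equation}\label{Eq:Centered}
 Q-\frac{P^2}k=\sum_{uv\in E}\delta_u\delta_v
   -\frac1{4k}\Bigl(\sum_v\delta_v^2\Bigr)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the complement $\overline G$ satisfies
\begin{align*}
 P(\overline G)&=n\tbinom{n-1}2-2k(n-2)+P(G)\,,\\
 T(\overline G)&=\tbinom n3-k(n-2)+P(G)-T(G)\,.
\end{align*}
Taking means proves the first assertion. The second holds because the complements
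of the blocks of a $3$-design form a $3$-design.

For (ii), the inequality $T^*\ge1$ forces $k\ge n/2$ for large $n$. The estimate
for $T^*$ then follows from \eqref{Eq:Targets}. Moreover
\[
 \frac{Q^*}{(P^*)^2/k}=\frac{(k-2)(N-1)}{(k-1)(N-2)}=1+O(1/k)\,,
\]
and $(P^*)^2/k\le k\mu^2$.

For (iii), put $V:=\sum\delta_v^2=\sum d_v\delta_v$. Then
\[
 Q=\sum_{uv\in E}\delta_u\delta_v+(\mu-1)V+k(\mu-1)^2,\qquad
 P=\tfrac12V+k(\mu-1)\,,
\]
and \eqref{Eq:Centered} follows.
\end{proof}

Our corrections use the classical \emph{switch}. Let $v_1,v_2,v_3,v_4$ be distinct
vertices such that $v_1v_2$ and $v_3v_4$ are edges, while $v_1v_4$ and $v_3v_2$ are
not. The switch deletes the first two pairs and inserts the last two. It
preserves all degrees, and it changes $Q$ by
\begin{equation}\label{Eq:Switch}
 (d_{v_1}-d_{v_3})(d_{v_4}-d_{v_2})\,.
\end{equation}
Switches on vertices of degrees $m$, $m+1$ and $m+h$ can thus change $Q$ by any
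of $\pm h^2$, $\pm h$ and $\pm1$. As long as they remain available, an error $e$ in
$Q$ can be removed with at most
\begin{equation}\label{Eq:SwitchCount}
 |e|/h^2+2h
\end{equation}
of them.

\section{The Degree Sequence}\label{Sec:Degrees}

A sequence of admissible pairs is \emph{convergent} if $n\to\infty$, $k\le N/2$,
\[
 k/N\to p\in[0,\tfrac12]\,,\qquad\text{and}\qquad \mu\to\mu_\infty\in[1,\infty]\,.
\]
In this section we fix such a sequence. Implied constants may depend on it, and
all statements are made for sufficiently large $n$.

Let $X$ be the degree of a given vertex of $\Gamma$. The numbers
$n\E\binom Xj$ for $j=0,1,2,3$ are the integers $n,2k,P^*,S^*$. As $X$ is
hypergeometric,
\[
 \sigma^2:=\E(X-\mu)^2=\mu\Bigl(1-\frac kN\Bigr)\frac{n-1}{n+1}\,,\qquad
 |\E(X-\mu)^3|\le\sigma^2 .
\]
Define
\[
 (m,h):=\begin{cases}(1,1)&\text{if }\mu_\infty<\infty,\\
 (\lfloor\mu\rfloor,\lfloor\sigma\rfloor)&\text{if }\mu_\infty=\infty.\end{cases}
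\]
In both cases $m\asymp h^2\asymp\mu$, and $h=O(\sqrt n)$. Let
\[
 \Pi:=\{m+a+bh\,:\,a,b\in\Z_{\ge0},\ a+b\le3\}\,.
\]

\begin{proposition}\label{Prop:Degrees}
There are non-negative integers $d_1,\dots,d_n$ with
\[
 \sum_v d_v=2k\,,\qquad\sum_v\binom{d_v}2=P^*,\qquad\sum_v\binom{d_v}3=S^*.
\]
They take $O(1)$ distinct values, all of the form $m+O(h)$, and they take each
value in $\Pi$ at least $\Omega(n)$ times.
\end{proposition}

We obtain this by rounding a fractional solution, which the next lemma supplies.
The lemma is proved after the proposition.

\begin{lemma}\label{Lem:Measure}
There is a probability measure $\nu$ on $\Z_{\ge0}$ with the same first three
moments as $X$. It has $O(1)$ atoms, all of the form $m+O(h)$, and gives mass
$\Omega(1)$ to each point of $\Pi$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:Degrees}]
Start by giving each integer $z$ the multiplicity $a_z:=\lfloor n\nu(z)\rfloor$.
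We must remove the four errors
\[
 e_j:=n\E\binom{X-m}j-\sum_za_z\binom{z-m}j\qquad(0\le j\le3)\,.
\]
These are integers, since $\binom{z-m}j$ is an integer combination of the
polynomials $\binom zi$ with $i\le j$. By Lemma~\ref{Lem:Measure}, $e_j=O(h^j)$.

For $j\le3$ and $s_1,\dots,s_j\in\{1,h\}$, consider the operation which adds to
each $a_z$ the coefficient of $x^z$ in
\[
 x^m(x^{s_1}-1)\cdots(x^{s_j}-1)\,.
\]
It alters only multiplicities on $\Pi$. It changes $\sum_z a_z\binom{z-m}i$ by a
$j$-th finite difference of $\binom{z-m}i$. This change is $0$ for $i<j$ and is
$s_1\cdots s_j$ for $i=j$. For $i>j$ it is $O(s_1\cdots s_jh^{i-j})$, by the mean
value theorem.

We treat $j=0,1,2,3$ in turn. Write $|e_j|=\sum_{r=0}^jb_rh^r$ with non-negative
integers $b_r$, where $b_r<h$ for $r<j$ and $b_j=O(1)$. For each $r$, apply $b_r$
times, with the sign of $e_j$, an operation with $s_1\cdots s_j=h^r$. This makes
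$e_j$ zero. It leaves the earlier errors at zero, and preserves the bounds
$e_i=O(h^i)$ for $i>j$.

The multiplicities on $\Pi$ began at $\Omega(n)$ and have changed by
$O(h)=o(n)$. The resulting multiset is therefore as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Measure}]
Suppose first that $\mu_\infty=\infty$, and use the coordinate $(z-\mu)/\sigma$. In
this coordinate the points of $\Pi$ are bounded, and the moments of $X$ of orders
$0,1,2,3$ are $1,0,1,o(1)$. The masses $\frac1{10},\frac25,\frac25,\frac1{10}$ at
$\xi=-2,-\frac12,\frac12,2$ have moments $1,0,1,0$.

Put a small constant mass $c$ on each point of $\Pi$. Then add masses at the four
points $\lfloor\mu+\xi\sigma\rfloor$ so that the four moments are correct. These
masses solve a Vandermonde system whose matrix converges to an invertible one.
They differ from $\frac1{10},\frac25,\frac25,\frac1{10}$ by $O(c)+o(1)$, and so are
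positive for small $c$.

Suppose next that $\mu_\infty<\infty$, so that $\Pi=\{1,2,3,4\}$. The first three
moments of $X$ converge to those of the Poisson law $\pi$ with mean $\mu_\infty$.
Put $\nu(z):=\pi(z)$ for $4\le z\le L$ and $\nu(z):=0$ for $z>L$. Solve the four
moment equations for $\nu(0),\dots,\nu(3)$. If $L$ is a large enough constant, the
solution is close to $\pi(0),\dots,\pi(3)$, and so is bounded below by a positive
constant.
\end{proof}

\section{Exact Counts in Dense Graphs}\label{Sec:Dense}

We now prescribe $T$ and $Q$ for a nearly regular dense degree sequence.
Admissibility plays no part in this section.

\begin{proposition}\label{Prop:Dense}
Fix $p\in(0,1)$ and let $n\to\infty$. Let $m=pn+o(n)$ and $1\le h=O(\sqrt n)$ be
integers. Let $d_1,\dots,d_n$ be integers with even sum $2k$, taking $O(1)$
distinct values, all of the form $m+O(h)$. Suppose that the value $m$ is taken
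$\Omega(n)$ times, and let $T_0=(p^3/6+o(1))n^3$ be an integer. The following hold
for large $n$.
\begin{enumerate}[\upshape(i)]
\item Some graph with these degrees has $T=T_0$.
\item Suppose also that $m+1$ and $m+h$ are each taken $\Omega(n)$ times. Let $Q_0$
be an integer with $Q_0=P^2/k+o(kh^2)$, where $P=\sum\binom{d_v}2$. Then at least
$2^{(H(p)-o(1))N}$ graphs with these degrees have $T=T_0$ and $Q=Q_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D_a:=\{v:d_v=a\}$. Inside $D_m$ choose ten disjoint sets. Six of them,
$X_\pm,Y_\pm,Z_\pm$, have size $\lfloor\gamma n\rfloor$ for a small constant
$\gamma>0$. The other four, $A_1,A_2,B_1,B_2$, have size
$s:=\lceil n^{2/3}\rceil$. Let $U$ be the union of the last four sets, and let $W$
be its complement.

\medskip\noindent\emph{Step 1: the edges which meet $U$.}
Choose $F\subset W$ with $|F|=m-s-1$, and three further vertices $w,w',w''\in W$.
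Join all of $U$ to $F$. Join $A_1\cup B_1$ to $w$, join $A_2$ to $w'$, and join
$B_2$ to $w''$. Given an $s\times s$ zero--one matrix $J$, with entrywise
complement $\overline J$, join $A_1\cup A_2$ to $B_1\cup B_2$ according to
\[
 \begin{pmatrix}J&\overline J\\ \overline J&J\end{pmatrix}.
\]
No other edge meets $U$. Every vertex of $U$ has degree $m$, so neither the
degrees nor $Q$ will depend on $J$.

The set $U$ spans a bipartite graph with $2s^2$ edges, and no triangle uses two
of these edges. An edge between $A_1$ and $B_1$ lies in $|F|+1$ triangles. Every
other edge in $U$ lies in $|F|$ triangles. Hence, for any fixed graph on $W$,
\begin{equation}\label{Eq:Fine}
 T=T|_{J=0}+(\text{the number of ones in }J)\,.
\end{equation}
We take $J=0$ until the end of Step~4.

\medskip\noindent\emph{Step 2: a random graph on $W$.}
Fix $0<\eta<\min\{p,1-p\}$. Put $X:=X_+\cup X_-$, and define $Y$ and $Z$ likewise.
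For a vertex $v$ of these sets, $\sgn v$ denotes its subscript. Form a graph $G_0$
on $W$ with independent edges. A pair $uz$ with $u\in X\cup Y$ and $z\in Z$ has
probability $p+\eta\sgn u\sgn z$, and every other pair has probability $p$.

With probability $1-o(1)$, the following hold.
\begin{enumerate}[\upshape(a)]
\item All degrees are $pn+o(n)$. For all $u\ne v$, the vertex $u$ has $\Omega(n)$
neighbors which are not adjacent to $v$.
\item For all $x\in X$ and $y\in Y$, the number of common neighbors of $x$ and $y$
is $p^2n+2\eta^2\gamma n\sgn x\sgn y+o(n)$.
\item There are $(p^3/6+o(1))n^3$ triangles.
\item For all $a$ and $b$, there are $p|D_a||D_b|+o(n^2)$ ordered adjacent pairs in
$D_a\times D_b$.
\item Let $S_1,\dots,S_4$ be chosen from among $X_\pm$, $Y_\pm$ and the classes
$D_a$ assumed to have size $\Omega(n)$. Then there are $\Omega(n^4)$ switches with
$v_i\in S_i\cap W$.
\end{enumerate}
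Indeed, the perturbation of the edge probabilities lies within $D_m$, sums to
zero at each vertex, and has bipartite support. This gives the stated values in
expectation. Hoeffding's inequality and a union bound then give (a) and (b), and
Chebyshev's inequality gives (c), (d) and (e).

Fix such a $G_0$. All error terms below are uniform in this choice. The degrees
still required inside $W$ are $pn+o(n)$ and have even sum. By (a) and
Lemma~\ref{Lem:Repair}, we can attain them by altering $o(n^2)$ pairs. The whole
graph now has degrees $d_1,\dots,d_n$.

\medskip\noindent\emph{Step 3: correcting $Q$.}
This step is needed only for (ii). The numbers $\delta_v$ are $O(h)$, are constant
on each class $D_a$, and sum to zero. Property (d) survives the alteration of
$o(n^2)$ pairs, so
\[
 \sum_{uv\in E}\delta_u\delta_v=\frac p2\Bigl(\sum_v\delta_v\Bigr)^2+o(n^2h^2)
 =o(n^2h^2)\,.
\]
The last term of \eqref{Eq:Centered} is $O(h^4)=o(n^2h^2)$. Hence
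$Q-Q_0=o(n^2h^2)$. By \eqref{Eq:SwitchCount}, $o(n^2)$ switches inside $W$ make
$Q=Q_0$. They remain available by (e), because altering $o(n^2)$ pairs destroys
only $o(n^4)$ switches.

\medskip\noindent\emph{Step 4: correcting $T$.}
By (c), we now have $T-T_0=o(n^3)$. Call a vertex of $W$ \emph{clean} if at most
$\eta^2\gamma n/2$ of its pairs inside $W$ differ from $G_0$. While $o(n^2)$ pairs
have been altered, all but $o(n)$ vertices are clean. So (e) provides a switch on
clean vertices with
\[
 v_1\in X_+,\quad v_2\in Y_-,\quad v_3\in X_-,\quad v_4\in Y_+\,.
\]
Let $c(u,v)$ denote the current number of common neighbors of $u$ and $v$. By (b),
this switch changes $T$ by
\begin{multline*}
 c(v_1,v_4)+c(v_3,v_2)-c(v_1,v_2)-c(v_3,v_4)+O(1)\\
 \ge8\eta^2\gamma n-4\eta^2\gamma n-o(n)\ge3\eta^2\gamma n\,.
\end{multline*}
Interchanging $Y_+$ and $Y_-$ gives a switch which lowers $T$ by at least
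$3\eta^2\gamma n$. Neither kind changes $Q$, by \eqref{Eq:Switch}, and no switch
changes $T$ by more than $2n$. After $o(n^2)$ such switches we therefore have
$T_0-2n\le T\le T_0$. Since $s^2\ge2n$, equation \eqref{Eq:Fine} shows that a
suitable $J$ makes $T=T_0$.

\medskip\noindent\emph{Step 5: counting.}
An outcome $G_0$ satisfying (a) has $(p+o(1))N$ edges. Its probability is at most
\[
 (p+\eta)^{pN}(1-p+\eta)^{(1-p)N}2^{o(N)}\le2^{-(H(p)-O(\eta)-o(1))N}.
\]
So at least $2^{(H(p)-O(\eta)-o(1))N}$ outcomes satisfy (a)--(e). The final graph
differs from $G_0$ in $o(n^2)$ pairs, and hence arises from at most $2^{o(N)}$
outcomes. As $\eta$ can be taken arbitrarily small, the count in (ii) follows.
\end{proof}

\section{Exact Counts in Sparse Graphs}\label{Sec:Sparse}

When the density tends to zero, we confine all the triangles to $o(n)$ vertices and
keep the rest of the graph bipartite.

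\begin{proposition}\label{Prop:Sparse}
Consider a convergent sequence with $p=0$. For large $n$, some graph with the
degrees of Proposition~\ref{Prop:Degrees} has $T=T^*$ and $Q=Q^*$.
\end{proposition}

\begin{proof}
The largest degree $\Delta$ is $O(\mu)$. Since $\mu=o(n)$, we have
\begin{equation}\label{Eq:Delta}
 \Delta^2=o(k)\,.
\end{equation}

\medskip\noindent\emph{Step 1: the triangles.}
If $\mu_\infty<\infty$, then $T^*=O(1)$. In this case let $G_1$ consist of $T^*$
disjoint triangles on vertices of prescribed degree $2$. If $\mu_\infty=\infty$,
then $T^*=(1+o(1))m^3/6$. We apply Proposition~\ref{Prop:Dense}(i) with $2m$
vertices and density $\frac12$. It gives an $m$-regular graph $G_1$ with exactly
$T^*$ triangles, which we place on vertices of prescribed degree $m$.

In both cases $G_1$ has $o(n)$ vertices and $o(k)$ edges. No further edge will
meet it.

\medskip\noindent\emph{Step 2: a bipartition.}
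Divide the remaining vertices into sets $L$ and $R$, splitting each degree class
as evenly as possible. The two degree sums differ by an even number which is
$O(\mu)$. Exchanging a vertex of degree $m+1$ on the heavier side with one of
degree $m$ on the lighter side reduces the difference by $2$. After $o(n)$
exchanges, both sums equal some $k'=k-o(k)$.

Let $L_a$ and $R_a$ be the sets of vertices of degree $a$ on the two sides. Put
$q_a:=a|D_a|/(2k)$, where $D_a=\{v:d_v=a\}$. Then $a|L_a|$ and $a|R_a|$ are both
$kq_a+o(k)$. Also $q_a=\Omega(1)$ for $a\in\Pi$.

\medskip\noindent\emph{Step 3: a bipartite graph.}
We use the configuration model \cite{Bollobas}. Give each vertex $v$ of $L\cup R$
a set of $d_v$ half-edges, and match those on $L$ to those on $R$ uniformly at
random. The number $e(L_a,R_b)$ of edges between $L_a$ and $R_b$ is
hypergeometric, with variance at most $k$. The expected number of pairs of
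parallel edges is at most
\[
 \frac{(\Delta k'/2)(\Delta k')}{k'(k'-1)}\le\Delta^2 .
\]
So some outcome has $O(\Delta^2)$ such pairs and satisfies
\begin{equation}\label{Eq:Mixing}
 e(L_a,R_b)=kq_aq_b+o(k)\qquad\text{for all }a,b\,.
\end{equation}

Given an edge $v_1v_2$ with $v_1\in L$, at most $2\Delta^2$ edges $v_3v_4$ with
$v_3\in L$ have $v_3$ adjacent to $v_2$ or $v_4$ adjacent to $v_1$. Any other edge
can be switched with $v_1v_2$. Such a switch respects the bipartition and creates
no parallel edge. By \eqref{Eq:Delta}, $o(k)$ switches remove all parallel edges,
and \eqref{Eq:Mixing} still holds afterwards. Together with $G_1$, we now have a
simple graph with the prescribed degrees and $T=T^*$.

\medskip\noindent\emph{Step 4: correcting $Q$.}
We have $\sum_aq_a(a-\mu)=\frac1{2k}\sum_v\delta_v^2$ and $\delta_v=O(h)$. So
\eqref{Eq:Mixing} gives
\[
 \sum_{uv\in E}\delta_u\delta_v
 =\frac1{4k}\Bigl(\sum_v\delta_v^2\Bigr)^2+o(kh^2)\,.
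\]
Parts (ii) and (iii) of Lemma~\ref{Lem:Facts} yield
$Q-Q^*=o(kh^2)+O(\mu^2)=o(kh^2)$. By \eqref{Eq:SwitchCount}, $o(k)$ switches with
$v_1,v_3\in L$ and $v_2,v_4\in R$ make $Q=Q^*$.

Throughout this process $e(L_a,R_b)=\Omega(k)$ for $a,b\in\{m,m+1,m+h\}$. This
exceeds $2\Delta^2$, so the required switches are available, as in Step~3. The
graph on $L\cup R$ stays bipartite, so $T$ is unchanged.
\end{proof}

\section{Existence and Abundance of Balanced Graphs}\label{Sec:Consequences}

\begin{proof}[Proof of Theorem~\ref{Thm:Exist}]
Necessity is part of Proposition~\ref{Prop:Criterion}. Suppose that infinitely
many admissible pairs have no $3$-edge-balanced graph. By
Lemma~\ref{Lem:Facts}(i) we may assume $k\le N/2$, and we may then pass to a
convergent sequence of such pairs.

Every graph with the degrees of Proposition~\ref{Prop:Degrees} has $k$ edges,
$P=P^*$ and $S=S^*$. If $p=0$, Proposition~\ref{Prop:Sparse} gives such a graph
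with $T=T^*$ and $Q=Q^*$. If $p>0$, Proposition~\ref{Prop:Dense}(ii) gives one. Its
hypotheses on $T_0=T^*$ and $Q_0=Q^*$ follow from Lemma~\ref{Lem:Facts}(ii), since
$kh^2\asymp n\mu^2$. In either case the graph is $3$-edge-balanced by
Proposition~\ref{Prop:Criterion}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Abundance}]
By taking complements we may assume $k\le N/2$. Proposition~\ref{Prop:Dense}(ii),
applied as above, gives at least $2^{(H(p)-o(1))N}$ labeled $3$-edge-balanced
graphs. An isomorphism class contains at most $n!=2^{o(N)}$ of them. In the other
direction, there are only $\binom Nk=2^{(H(p)+o(1))N}$ graphs with $k$ edges.
\end{proof}

\section{The Pell Family}\label{Sec:Pell}

It remains to find infinitely many admissible pairs. We first replace the two
divisibility conditions by a single stronger one.

\begin{lemma}\label{Lem:OneCondition}
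Let $n\equiv2\pmod6$ and $3\le k\le N-3$. If $3(n+1)(N-2)$ divides $k(N-k)$, then
$(n,k)$ is admissible.
\end{lemma}

\begin{proof}
Since $6\mid n-2$, the number $N-1=(n+1)(n-2)/2$ is divisible by $3(n+1)$. Hence
$3(n+1)$ is coprime to $N-2$. Reducing $k(N-k)$ modulo each of these gives
\[
 3(n+1)\mid k(k-1)\,,\qquad N-2\mid k(k-2)\,.
\]
So $P^*$ is an integer, and so is
$T^*=2k(k-1)(k-2)/\bigl(3(n+1)(N-2)\bigr)$.
\end{proof}

We look for solutions in which the quotient of $k(N-k)$ by $(n+1)(N-2)$ is linear
in $n$. Then $(N-2k)^2$ is a quartic in $n$. If this quartic has a double root,
the problem reduces to one about a conic. The choice we use is recorded in the
identity
\begin{multline}\label{Eq:Identity}
 144n^2(n-1)^2-5(n-236)(n+1)(n^2-n-4)\\=(n+4)^2(139n^2-220n-295)\,.
\end{multline}
Both sides expand to $139n^4+892n^3+169n^2-5880n-4720$.

\begin{proof}[Proof of Theorem~\ref{Thm:Infinite}]
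With $x:=139n-110$, the equation in \eqref{Eq:Conic} becomes
\[
 x^2-139y^2=53105\,.
\]
The pair $(n,y)=(236,2773)$ is a solution, with $x=32694$. Since $139$ is not a
square, $\Z[\sqrt{139}]$ contains a unit $u>1$ of norm $1$. Replacing $u$ by a
power, we may assume that $u\equiv1$ modulo $139\cdot6912$. For $j\ge0$, define
\[
 x_j+y_j\sqrt{139}:=(32694+2773\sqrt{139})\,u^j .
\]
Then $n_j:=(x_j+110)/139$ is an integer, the pair $(n_j,y_j)$ satisfies
\eqref{Eq:Conic}, and $n_j\to\infty$.

Now let $(n,y)$ be any positive solution of \eqref{Eq:Conic}, and define $k$ by
\eqref{Eq:k}. The numerator in \eqref{Eq:k} vanishes at $(236,2773)$, so the
congruences make $k$ an integer. We have $24(N-2k)=(n+4)y$. Squaring this and
using \eqref{Eq:Identity} gives
\[
 2304\,k(N-k)=5(n-236)(n+1)(n^2-n-4)\,.
\]
Here $n^2-n-4=2(N-2)$, and $n-236$ is divisible by $6912=3\cdot2304$. Thus
$3(n+1)(N-2)$ divides $k(N-k)$. Also $n\equiv2\pmod6$.

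As $n\to\infty$ we have $y/n\to\sqrt{139}$, and therefore
$k/N\to(12-\sqrt{139})/24\in(0,1)$. So $3\le k\le N-3$ for large $n$.
Lemma~\ref{Lem:OneCondition} shows that $(n,k)$ is admissible, and
Theorem~\ref{Thm:Exist} supplies the graph.
\end{proof}

\section{Conclusion}

Together with Theorem~\ref{Thm:Chee}, our results show that infinitely many
nontrivial $t$-edge-balanced graphs exist precisely when $t\le3$. For $t=3$ and
large $n$, their existence is decided by the integrality of the two numbers
\eqref{Eq:Targets}.

Two questions remain. One is Conjecture~\ref{Conj} for the finitely many
admissible pairs with $n<n_0$. The other is how many admissible pairs there are.
Section~\ref{Sec:Pell} gives $\Omega(\log x)$ of them with $n\le x$, and we do not
know the true order of growth.

\appendix
\section{Repairing Degrees}

Here we prove the elementary lemma used in Section~\ref{Sec:Dense}.

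\begin{lemma}\label{Lem:Repair}
Let $G$ be a graph on $n$ vertices such that, for all $u\ne v$, the vertex $u$ has
$\Omega(n)$ neighbors not adjacent to $v$. Let $t_v$ be integers with even sum and
$\max_v|t_v-\deg v|=o(n)$. Then, for large $n$, a graph with degrees $t_v$ can be
obtained from $G$ by altering $o(n)$ pairs at each vertex.
\end{lemma}

\begin{proof}
Choose $\epsilon\to0$ with $\epsilon\ge1/n$ and $|t_v-\deg v|\le\epsilon n$ for all
$v$. First add or delete edges, one at a time, until there are $\frac12\sum t_v$
of them. At each step use only vertices which have been touched fewer than
$\sqrt\epsilon\,n$ times. At most $\sqrt\epsilon\,n$ vertices are ever excluded,
and every vertex retains $\Omega(n)$ neighbors and $\Omega(n)$ non-neighbors. So
this stage can be completed. Afterwards every degree is within $\epsilon'n$ of its
target, where $\epsilon':=3\sqrt\epsilon$.

While some degree is wrong, there are a vertex $u$ whose degree is too large and a
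vertex $v$ whose degree is too small. Choose a neighbor $w\ne v$ of $u$ which is
not adjacent to $v$, and replace $uw$ by $vw$. We require that $w$ has played this
role fewer than $\sqrt{\epsilon'}\,n$ times. Each step lowers
$\sum_v|t_v-\deg v|$ by $2$, so there are at most $\epsilon'n^2$ steps. The
requirement therefore excludes at most $\sqrt{\epsilon'}\,n$ vertices. Each
neighborhood changes in only $o(n)$ places during the two stages, so a suitable
$w$ always exists.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Alltop}
W.~O. Alltop.
\newblock On the construction of block designs.
\newblock {\em J. Combin. Theory}, 1:501--502, 1966.

\bibitem{Bollobas}
B.~Bollob\'as.
\newblock A probabilistic proof of an asymptotic formula for the number of
labelled regular graphs.
\newblock {\em European J. Combin.}, 1:311--316, 1980.

\bibitem{CC}
C.~Caliskan and Y.~M. Chee.
\newblock New infinite families of 2-edge-balanced graphs.
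\newblock {\em J. Combin. Des.}, 22:291--305, 2014.

\bibitem{CP}
P.~J. Cameron and C.~E. Praeger.
\newblock Block-transitive $t$-designs {I}: point-imprimitive designs.
\newblock {\em Discrete Math.}, 118:33--43, 1993.

\bibitem{Chee}
Y.~M. Chee.
\newblock On $t$-edge-balanced graphs.
\newblock arXiv:2605.16840, 2026.

\bibitem{JK}
S.~Janson and J.~Kratochv\'{\i}l.
\newblock Proportional graphs.
\newblock {\em Random Structures Algorithms}, 2:209--224, 1991.

\bibitem{JS}
S.~Janson and J.~Spencer.
\newblock Probabilistic construction of proportional graphs.
\newblock {\em Random Structures Algorithms}, 3:127--137, 1992.

\bibitem{SS}
A.~Sah and M.~Sawhney.
\newblock Local limit theorems for subgraph counts.
\newblock {\em J. Lond. Math. Soc. (2)}, 105:950--1011, 2022.

\end{thebibliography}
\end{document}
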